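\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{xcolor}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\definecolor{darkblue}{rgb}{0.0,0,0.7}
\renewcommand\emph[1]{\textcolor{darkblue}{\it #1}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Hom}{Hom}
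\DeclareMathOperator{\Ext}{Ext}

\title{Canonical bases above affine crystals:\\ quadratic branching rules and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Crystals of finite and affine type $A$ are described by bracketing rules. We show that the canonical bases which they label encode arbitrary Diophantine equations. In a fixed, sufficiently large rank, no algorithm can decide whether the structure constants for products of several dual canonical basis elements vanish along a given arithmetic progression in the crystal. These constants are composition multiplicities of induced modules for affine Hecke algebras over $\CC$. The saturation problem, which asks whether some dilation of a given structure constant is nonzero, is at least as hard as Hilbert's tenth problem over $\QQ$. We prove both results by identifying certain canonical basis coefficients with ranks of Euler classes on products of Grassmannians. In type $A_1^{(1)}$ at level $1$, the same identification gives an iterated branching rule which is governed by a quadratic inequality and admits no polyhedral description.
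\end{abstract}

\section{Introduction}

Dombos and Jang~\cite{DJ26} give bracketing rules for the crystals of type $A_1^{(1)}$ at levels $1$ and $2$, in terms of grounded partitions. These crystals are the branching graphs of Hecke and Ariki--Koike algebras. A branching graph, however, records only the socle of a restriction. The full effect of restriction and induction is recorded by the canonical basis, of which the crystal is the leading term, and one would like equally explicit rules for this basis. We prove that the resulting vanishing problem is undecidable along arithmetic progressions. We begin with the simplest instance of the underlying phenomenon, which occurs in the level $1$ crystal of~\cite{DJ26}.

The irreducible modules $D^\lambda$ of the Hecke algebras of type $A$ over $\CC$ at $q=-1$ are labelled by the \emph{$2$-restricted partitions}, those whose columns have distinct lengths. These are the grounded partitions at level $1$, and they form the crystal $\B(\Lambda_0)$. Restriction is the direct sum of two exact functors $e_0$ and $e_1$, one for each residue. By the branching rule of Kleshchev~\cite{Kl95} and Brundan~\cite{Br98}, the module $e_i^aD^\lambda$ is nonzero exactly when $\lambda$ has at least $a$ unmatched removable corners of residue $i$. When the two functors alternate, the answer is of a different nature.

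\begin{theorem}\label{thm:level1}
Let $n\geq1$, and let $\lambda$ be the partition with column lengths
\[
2n+3,\ 2n+2,\ \ldots,\ n+4,\quad n+2,\ n+1,\ \ldots,\ 3.
\]
For $0\leq a\leq n$ and $0\leq b\leq 2n$, we have
\[
e_0^{\,2n-b}\,e_1^{\,2n-2a}\,e_0^{\,n-a+b}\,e_1^{\,2a}\,e_0^{\,a}\,D^\lambda\neq0
\quad\Longleftrightarrow\quad
n(a-b)\geq a^2-3ab+b^2.
\]
\end{theorem}

\begin{example}
For $n=3a$, the condition reads $b\leq\sqrt2\,a$. Hence the set of triples $(n,a,b)$ which satisfy it cannot be described by finitely many congruences and linear inequalities with integer coefficients.
\end{example}

We now turn from restriction to induction. Let $\mathfrak g$ be a symmetric Kac--Moody algebra, and let $U^-$ be the enveloping algebra of its negative part, with Chevalley generators $F_i$. The \emph{canonical basis} $\{G(\pi)\}$ of Lusztig~\cite{Lus91} and Kashiwara~\cite{Kas91} (see~\cite{GL93} for the comparison) is labelled by the vertices $\pi$ of the crystal $\B(\infty)$. We always specialise the quantum parameter to $1$. The graded dual of $U^-$ is then a commutative algebra, with the \emph{dual canonical basis} $\{G^*(\pi)\}$.

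\begin{definition}
The \emph{structure constants} $C(\pi_1,\dots,\pi_s;\pi)$ are defined by
\[
G^*(\pi_1)\cdots G^*(\pi_s)=\sum_{\pi\in\B(\infty)}C(\pi_1,\dots,\pi_s;\pi)\,G^*(\pi).
\]
\end{definition}

These are nonnegative integers. In type $A_{e-1}^{(1)}$, Ariki's theorem~\cite{Ari96} identifies the elements $G^*(\pi)$ with the classes of irreducible modules $D_\pi$ of affine Hecke algebras at a complex primitive $e$th root of unity. Then $C(\pi_1,\dots,\pi_s;\pi)$ is the multiplicity of $D_\pi$ in the module induced from $D_{\pi_1}\boxtimes\cdots\boxtimes D_{\pi_s}$. Type $A_N$ corresponds in the same way to a generic parameter, and so to parabolic induction for $p$-adic general linear groups.

\begin{definition}
A \emph{progression} in $\B(\infty)$ is a sequence of the form
\[
\pi(t)=\widetilde f_{i_1}^{\,c_1t+c_1'}\cdots\widetilde f_{i_k}^{\,c_kt+c_k'}\,1\qquad(t=1,2,\dots),
\]
where $1$ is the highest vertex, and the $c_l,c'_l$ are integers for which all exponents are nonnegative. If every $c'_l$ is zero, then $\pi(t)$ depends only on $t$ and on $\pi=\pi(1)$~\cite{Kas96}. We call it the \emph{dilation} $t\pi$. In type $A_N$, dilation multiplies the multiplicities in the multisegment of $\pi$ by $t$.
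\end{definition}

The model for a vanishing problem of this kind is that of the Littlewood--Richardson coefficients. By the saturation theorem of Knutson and Tao~\cite{KT99}, their vanishing is unaffected by dilation and is decided by linear inequalities. Derksen and Weyman~\cite{DW00} gave a second proof, using general representations of quivers. The dual canonical basis is known to be more complicated. Leclerc~\cite{Lec03} found basis elements whose squares are not in the basis, and Geiss, Leclerc and Schr\"oer~\cite{GLS05} related its complexity to the representation type of preprojective algebras. For the closely related Kazhdan--Lusztig basis, Williamson~\cite{Wil17} found exponentially large torsion primes, and Goertzen, Lacabanne, Tubbenhauer and Vaz~\cite{GLTV26} found exponentially large $\mu$-coefficients. To our knowledge, no undecidability result for canonical bases was previously known. Our main results are the following two theorems. They concern characteristic $0$.

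\begin{theorem}\label{thm:Z}
From a polynomial $f$ with integer coefficients, one can compute integers $N,s$ and progressions $\pi_1(t),\dots,\pi_s(t),\pi(t)$ of type $A_N$ such that
\[
C\bigl(\pi_1(t),\dots,\pi_s(t);\pi(t)\bigr)\neq0\quad\text{for some }t\geq1
\]
if and only if $f$ has a zero in positive integers. Moreover, there are fixed $N$ and $s$ for which no algorithm decides whether $s+1$ given progressions have this property.
\end{theorem}

\begin{theorem}\label{thm:Q}
From a polynomial $f$ with integer coefficients, one can compute integers $N,s$ and vertices $\pi_1,\dots,\pi_s,\pi$ of type $A_N$ such that
\[
C(t\pi_1,\dots,t\pi_s;t\pi)\neq0\quad\text{for some }t\geq1
\]
if and only if $f$ has a zero in rational numbers.
\end{theorem}

The canonical basis of a subdiagram is part of the canonical basis of the whole diagram. Both theorems therefore hold in type $A_{e-1}^{(1)}$ for every $e>N$. The construction also gives a progression whose structure constant vanishes, for large $t$, exactly when $t$ is prime (Example~\ref{ex:primes}). It shows that there is no saturation factor, even in a fixed rank (Remark~\ref{rem:saturation}).

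\begin{remark}
Each individual structure constant is of course computable. Our proofs need a large rank and a large number $s$ of factors. We do not know whether Theorems~\ref{thm:Z} and~\ref{thm:Q} hold with $s=2$, or in type $A_1^{(1)}$, where we prove only Theorem~\ref{thm:level1}.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Computing a multiplicity from the Euler class of a smooth fibre is a method used by Williamson~\cite{Wil17b}. The link between canonical bases and subrepresentations of a general representation appears in the work of Nakajima~\cite{Nak11}. Lemma~\ref{lem:cone} is modelled on the chamber ansatz of Berenstein, Fomin and Zelevinsky~\cite{BFZ96}. Enforcing inversion by one convex and one concave inequality, and recovering multiplication from inversion, is a device of Abrahamsen, Adamaszek and Miltzow~\cite{AAM22}.
\end{remark}

Section~\ref{sec:geometry} expresses certain canonical basis coefficients, and then certain structure constants, in terms of general representations of star-shaped quivers. In Section~\ref{sec:rules}, we deduce Theorem~\ref{thm:level1}, and then translate Diophantine equations into this language to prove Theorems~\ref{thm:Z} and~\ref{thm:Q}.

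\section{Canonical basis coefficients from star-shaped quivers}\label{sec:geometry}

In this section, we study the coefficients of canonical basis elements in monomials with five layers. We first compute a family of these coefficients for any bipartite quiver with a suitable representation. We then specialise to type $A_N$ and convert them into structure constants.

Let $Q$ be a quiver in which every vertex is a source or a sink, and let $\mathfrak g$ be the Kac--Moody algebra of its underlying graph. Sources are denoted by $i$ and sinks by $j$. Representations are over $\CC$, and $S_j$ is the simple representation at $j$, which is projective.

\begin{definition}
For $h\in\{1,3,5\}$, \emph{layer} $h$ is the set of sinks, and for $h\in\{2,4\}$ it is the set of sources. An \emph{exponent} $\bc=(c_{k,h})$ assigns a nonnegative integer to each vertex $k$ of each layer $h$. We set
\[
F^{(\bc)}=\prod_jF_j^{(c_{j,5})}\prod_iF_i^{(c_{i,4})}\prod_jF_j^{(c_{j,3})}\prod_iF_i^{(c_{i,2})}\prod_jF_j^{(c_{j,1})},
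\]
where $F^{(c)}=F^c/c!$. We write $\pi(\bc)$ for the result of applying the corresponding product of operators $\widetilde f_k^{\,c_{k,h}}$ to $1\in\B(\infty)$. A \emph{filtration of type $\bc$} of a representation $M$ is a chain of subrepresentations $0=M_0\subset M_1\subset\dots\subset M_5=M$ such that $M_h/M_{h-1}$ is supported on layer $h$ and has dimension $c_{k,h}$ at $k$.
\end{definition}

For $\xi$ in the graded dual of $U^-$, define the polynomial
\[
\Phi(\xi)=\sum_{\bc}\xi\bigl(F^{(\bc)}\bigr)\,\bu^{\bc}
\]
in indeterminates $u_{k,h}$. This is the value of $\xi$ on a product of exponentials, so $\Phi$ is an algebra homomorphism. We abbreviate $\Phi_\pi=\Phi(G^*(\pi))$. The coefficient of $\bu^\bc$ in $\Phi_\pi$ is thus the coefficient of $G(\pi)$ in $F^{(\bc)}$. We use the following standard facts.

\begin{enumerate}[label=(C\arabic*)]
\item Let $p_\bc$ be the projection from the smooth variety of representations with a filtration of type $\bc$ to the space of representations. Then $(p_\bc)_*\CC$ is a direct sum of shifts of simple perverse sheaves. The canonical basis consists of the simple perverse sheaves obtained in this way from arbitrary monomials, and the coefficient of $G(\pi)$ in $F^{(\bc)}$ is the total multiplicity of its sheaf in $(p_\bc)_*\CC$~\cite{Lus91}.
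\item The structure constants of the canonical basis and of its dual are nonnegative integers. The anti-automorphism of $U^-$ which fixes each $F_k$ permutes the canonical basis~\cite[Section~14.4]{Lus93}.
\item Assume that the five layers form a reduced word in the Weyl group. If $\Phi_\pi\neq0$ and $\bc$ is its lexicographically largest exponent, reading from layer $5$ to layer $1$, then $\pi=\pi(\bc)$. In particular, the nonzero $\Phi_\pi$ are linearly independent. This combines the description of Demazure crystals~\cite[Section~3]{Kas93a} with the action of the generators on the dual basis~\cite[Section~5]{Kas93b}; see also~\cite{BZ93}.
\end{enumerate}

The assumption in (C3) holds in type $A_1^{(1)}$ and in type $A_N$ for $N\geq4$, and we make it from now on.

\begin{definition}\label{def:centre}
A nonzero representation $X$ of $Q$, with dimensions $x_k$, is a \emph{centre} if
\begin{enumerate}[label=(\roman*)]
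\item $\Ext^1(X,X)=0$, and $\Hom(X,S_j)=0$ for every sink $j$;
\item for $0\leq a\leq n$, every subrepresentation of $X\otimes\CC^n$ which has dimension $ax_i$ at each source $i$ and at most $ax_j$ at each sink $j$ is of the form $X\otimes S$, where $S\subset\CC^n$ has dimension $a$.
\end{enumerate}
The \emph{star} of $X$ is the quiver with one central vertex and one \emph{leg} for each sink $j$ in the support of $X$, with $\epsilon_j=\dim\Ext^1(X,S_j)$ arrows from the leg $j$ to the central vertex.
\end{definition}

Under the second condition in (i), the group $\Ext^1(X,S_j)$ is the cokernel of the injection $X_j^*\to\bigoplus_{i\to j}X_i^*$, where the sum is over the arrows ending at $j$.

\begin{example}\label{ex:centres}
\begin{enumerate}[label=(\roman*)]
\item In type $A_1^{(1)}$, take two arrows from $1$ to $0$. Let $X_1=\CC^2$ and $X_0=\CC$, with the two coordinate projections. A subrepresentation of $X\otimes\CC^n$ with component $S$ at $0$ is contained in $X\otimes S$, which gives (ii). Thus $X$, which is injective, is a centre. Its star has one leg and three arrows.
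\item In type $A_{2r+5}$, with $r\geq1$, label the vertices $-1,0,\dots,2r+3$, and let the even vertices be the sinks. Let $X$ be $\CC$ on the interval $I=\{1,\dots,2r+1\}$, with identity maps, and zero elsewhere. In a subrepresentation as in Definition~\ref{def:centre}~(ii), the subspace at a source of $I$ is contained in, hence equal to, the subspace at each adjacent sink of $I$. Thus $X$ is a centre. Its star has $r$ legs with one arrow each.
\end{enumerate}
\end{example}

We write dimension vectors of the star as $\gamma=(n;(m_j))$ or $\alpha=(a;(b_j))$, with the central entry first. Following Schofield~\cite{Sch92}, we write $\alpha\into\gamma$ if a general representation of dimension $\gamma$ has a subrepresentation of dimension $\alpha$. This implies $0\leq\alpha\leq\gamma$, and it remains true when the $b_j$ are replaced by smaller nonnegative integers. Define $\bc(\alpha,\gamma)$ by
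\[
c_{j,1}=ax_j,\quad c_{i,2}=ax_i,\quad c_{j,3}=(n-a)x_j+b_j,\quad c_{i,4}=(n-a)x_i,\quad c_{j,5}=m_j-b_j
\]
on the support of $X$, and by zero elsewhere. It depends linearly and injectively on $(\alpha,\gamma)$. Finally, set
\[
\pi_\gamma=\pi(\bc(0,\gamma)),\qquad P=\bigoplus_jS_j\otimes\CC^{m_j},\qquad M_\gamma=(X\otimes\CC^n)\oplus P.
\]

\begin{proposition}\label{prop:euler}
Let $X$ be a centre, and let $\gamma$ be a dimension vector of its star.
\begin{enumerate}[label=(\roman*)]
\item If $\bu^\bc$ occurs in $\Phi_{\pi_\gamma}$, then $M_\gamma$ has a filtration of type $\bc$.
\item For $0\leq\alpha\leq\gamma$, the monomial $\bu^{\bc(\alpha,\gamma)}$ occurs in $\Phi_{\pi_\gamma}$ if and only if $\alpha\into\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the intersection cohomology complex of the closure of the orbit of $M_\gamma$, and let $p=p_{\bc(\alpha,\gamma)}$. We first compute the multiplicity of $\mathcal I$ in $p_*\CC$, and then identify $\mathcal I$ with $G(\pi_\gamma)$.

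\emph{A transversal slice.} Choose a complement $E_j$ to $X_j^*$ in $\bigoplus_{i\to j}X_i^*$. As $P$ is projective and $\Ext^1(X,X)=0$, the normal space to the orbit is
\[
\mathcal N=\Ext^1(M_\gamma,M_\gamma)=\bigoplus_j\Hom(E_j^*\otimes\CC^n,\CC^{m_j}).
\]
Adding $\eta=(\eta_j)\in\mathcal N$ to the maps of $M_\gamma$ gives an extension $M^\eta$ of $X\otimes\CC^n$ by $P$ with class $\eta$. This embeds $\mathcal N$ as a transversal slice at $M_\gamma$. Near the origin, every equivariant simple perverse sheaf restricts to zero or to a shifted intersection cohomology complex on $\mathcal N$. Automorphism groups of representations are connected, so this restriction is a nonzero skyscraper only for $\mathcal I$. For an intersection cohomology complex with support of positive dimension, the map from the cohomology of the costalk at a point to that of the stalk is zero for degree reasons. Hence the multiplicity of $\mathcal I$ is the rank of
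\begin{equation}\label{eq:form}
H^*_Y\bigl(p^{-1}(\mathcal N)\bigr)\longrightarrow H^*(Y),\qquad\text{where }Y=p^{-1}(M_\gamma).
\end{equation}

\emph{Filtrations over the slice.} In a filtration of type $\bc(\alpha,\gamma)$, the term $M_1$ is the part of $M_2$ at the sinks, and $M_3$ is the sum of $M_2$ and the part of $M_4$ at the sinks. So it suffices to find the possible pairs $M_2\subset M_4$ in $M^\eta$.

The image of $M_2$ in $X\otimes\CC^n$ has the same dimensions as $M_2$ at the sources. By Definition~\ref{def:centre}~(ii), this image is $X\otimes S$ with $\dim S=a$, and $M_2$ maps isomorphically onto it. Such a lift of $X\otimes S$ exists if and only if each $\eta_j$ vanishes on $E_j^*\otimes S$. It is then unique, as $\Hom(X,P)=0$, and it is the subspace $X\otimes S$ itself.

The term $M_4$ contains all the spaces at the sources. The map $\bigoplus_{i\to j}X_i\to X_j\oplus E_j^*$ is bijective, so the images of the arrows of $M^\eta$ ending at $j$ span $(X_j\otimes\CC^n)\oplus\operatorname{im}\eta_j$. Thus the component of $M_4$ at $j$ is $(X_j\otimes\CC^n)\oplus B_j$, where $\dim B_j=b_j$ and $B_j\supset\operatorname{im}\eta_j$. The inclusion $M_2\subset M_4$ is automatic.

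Therefore $Y=\operatorname{Gr}(a,n)\times\prod_j\operatorname{Gr}(b_j,m_j)$, and $p^{-1}(\mathcal N)$ is the total space of the vector bundle
\[
\mathcal V=\bigoplus_j\Hom\bigl(E_j^*\otimes(\CC^n/S),B_j\bigr)
\]
on $Y$. Under the Thom isomorphism, \eqref{eq:form} is multiplication by the Euler class of $\mathcal V$.

\emph{The Euler class.} The dual bundle $\mathcal V^*=\bigoplus_j\Hom(E_j\otimes B_j,\CC^n/S)$ is generated by the sections coming from $\bigoplus_j\Hom(E_j\otimes\CC^{m_j},\CC^n)$. This is the space of representations of the star of dimension $\gamma$, and the zero locus of such a section is its variety of subrepresentations of dimension $\alpha$. For a general section, this locus is empty or smooth of the expected codimension, and it represents the Euler class of $\mathcal V^*$. A nonempty subvariety of a projective variety has nonzero class. So $\mathcal I$ occurs in $p_*\CC$ if and only if $\alpha\into\gamma$.

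\emph{The label of $\mathcal I$.} Taking $\alpha=0$ shows that $\mathcal I$ is a canonical basis element $G(\pi)$, and that $\bu^{\bc(0,\gamma)}$ occurs in $\Phi_\pi$. If $\bu^\bc$ occurs in $\Phi_\pi$, then $M_\gamma$ lies in the image of $p_\bc$ by (C1). In that case
\begin{equation}\label{eq:top}
c_{j,5}\leq\dim\Hom(M_\gamma,S_j)=m_j.
\end{equation}
The dimension vector of $M_\gamma$ gives $c_{i,4}\leq nx_i$ and $c_{j,3}+c_{j,5}\leq nx_j+m_j$. Hence $\bc(0,\gamma)$ is the largest exponent of $\Phi_\pi$, and $\pi=\pi_\gamma$ by (C3).
\end{proof}

For the rest of this section, $Q$ and $X$ are as in Example~\ref{ex:centres}~(ii).

\begin{definition}
A \emph{sum problem} with $r$ legs consists of dimension vectors $\gamma_1,\dots,\gamma_s$ of the star of $X$, called the \emph{summands}, and a \emph{target} $\alpha\in\ZZ^{1+r}$. It is \emph{solvable} if $\alpha=\alpha_1+\dots+\alpha_s$ for some $\alpha_\nu\into\gamma_\nu$.
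\end{definition}

\begin{lemma}\label{lem:face}
Let $\gamma=\gamma_1+\dots+\gamma_s$. The sum problem is solvable if and only if $\bu^{\bc(\alpha,\gamma)}$ occurs in $\Phi_{\pi_{\gamma_1}}\cdots\Phi_{\pi_{\gamma_s}}$.
\end{lemma}

\begin{proof}
All coefficients are nonnegative. So the monomial occurs if and only if $\bc(\alpha,\gamma)=\sum_\nu\bc^\nu$, where $\bu^{\bc^\nu}$ occurs in $\Phi_{\pi_{\gamma_\nu}}$. By Proposition~\ref{prop:euler}~(ii), a solution of the sum problem gives such a decomposition.

Conversely, take such a decomposition, and let $i\to j$ be an arrow inside $I$. It acts injectively in $M_{\gamma_\nu}$. Applying this to the term $M_2$ of the filtration given by Proposition~\ref{prop:euler}~(i), we get $c^\nu_{i,2}\leq c^\nu_{j,1}$. Both sides sum to $a$ over $\nu$, so equality holds for every $\nu$. As $I$ is connected, the entries of $\bc^\nu$ on $I$ in layers $1$ and $2$ have a common value. By \eqref{eq:top} and the dimension vector of $M_{\gamma_\nu}$, it follows that $\bc^\nu=\bc(\alpha_\nu,\gamma_\nu)$ with $0\leq\alpha_\nu\leq\gamma_\nu$. Then $\alpha=\sum_\nu\alpha_\nu$, and $\alpha_\nu\into\gamma_\nu$ by Proposition~\ref{prop:euler}~(ii).
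\end{proof}

The next lemma lets us read off a coefficient of $\Phi$ as a structure constant, at the cost of one extra factor.

\begin{lemma}\label{lem:cone}
One can compute an exponent $\bd$ with the following property. If $R\in\NN$, and $\bc$ is an integer vector supported on the vertices of $I$ with entries of absolute value at most $R$, then $R\bd+\bc$ is an exponent and
\[
\Phi_{\pi(R\bd+\bc)}=\bu^{R\bd+\bc}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the monoid of exponents $\mathbf g$ for which $\bu^{\mathbf g}$ is a product of polynomials $\Phi_\pi$. By (C2), such a monomial is a nonnegative integer combination of the $\Phi_\pi$, so it equals one of them. By (C3), it equals $\Phi_{\pi(\mathbf g)}$.

Consider the weight space of $U^-$ in which each vertex of an interval $J$ occurs once. By (C1), its monomials give constant sheaves on coordinate subspaces. Its canonical basis therefore consists of the monomials, one for each choice of the relative order of every two neighbouring vertices. For such a basis element, $\Phi_\pi=\sum_h\prod_{k\in J}u_{k,h(k)}$. The sum is over all assignments of a layer $h(k)$ to each $k\in J$ with a prescribed pattern of ascents and descents. Since the parity of $h(k)$ is fixed by $k$, each of the sequences
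\[
234,\quad 432,\quad 1234,\quad 5432,\quad 23432,\quad 43234
\]
is the only assignment with its pattern, on any interval of suitable parity. Their monomials thus have exponents in $\Gamma$.

Let $i,j\in I$. We obtain $u_{j,1}$ by dividing the monomial of $1234$ by that of $234$, and $u_{j,5}$ by dividing that of $5432$ by that of $432$. We obtain $u_{i,4}$ by dividing the product of the monomials of $234$ and $432$ by that of $23432$, and similarly $u_{i,2}$ from $43234$. Then $234$ gives $u_{j,3}$. All the intervals used lie in $\{-1,\dots,2r+3\}$. So for each unit vector $\mathbf e$ supported on $I$, there is $\bd_{\mathbf e}\in\Gamma$ with $\bd_{\mathbf e}+\mathbf e\in\Gamma$. Set $\bd=\sum_{\mathbf e}(2\bd_{\mathbf e}+\mathbf e)$. Writing $\bc=\sum_{\mathbf e}c_{\mathbf e}\mathbf e$, we have
\[
R\bd+\bc=\sum_{\mathbf e}\bigl((R-c_{\mathbf e})\,\bd_{\mathbf e}+(R+c_{\mathbf e})(\bd_{\mathbf e}+\mathbf e)\bigr)\in\Gamma.\qedhere
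\]
\end{proof}

Together, the two lemmas turn sum problems into structure constants.

\begin{theorem}\label{thm:sum}
Consider a sum problem, and let $\gamma=\sum_\nu\gamma_\nu$. Let $R\in\NN$ be an upper bound for the dimensions of $M_\gamma$ and for the absolute values of the entries of $\bc(\alpha,\gamma)$. Then the problem is solvable if and only if
\[
C\bigl(\pi_{\gamma_1},\dots,\pi_{\gamma_s},\pi(R\bd);\ \pi(R\bd+\bc(\alpha,\gamma))\bigr)\neq0.
\]
\end{theorem}

\begin{proof}
Write $\prod_\nu\Phi_{\pi_{\gamma_\nu}}=\sum_\bc K_\bc\bu^\bc$. The exponents which occur are supported on $I$ and have entries at most $R$. By Lemma~\ref{lem:cone},
\[
\Phi_{\pi_{\gamma_1}}\cdots\Phi_{\pi_{\gamma_s}}\Phi_{\pi(R\bd)}=\sum_\bc K_\bc\,\Phi_{\pi(R\bd+\bc)}.
\]
The nonzero $\Phi_\pi$ are linearly independent, so the structure constant equals $K_{\bc(\alpha,\gamma)}$. Now apply Lemma~\ref{lem:face}.
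\end{proof}

\section{Vanishing rules in types $A_1^{(1)}$ and $A_N$}\label{sec:rules}

It remains to understand the relation $\alpha\into\gamma$ for the two stars of Example~\ref{ex:centres}. In the cases that we need, it is a quadratic inequality. We establish this first, and then prove the three theorems of the introduction.

\subsection{Subrepresentations of general representations}

The \emph{Euler form} of a star is
\[
\bigl\langle(a;(b_j)),(a';(b'_j))\bigr\rangle=aa'+\sum_jb_jb_j'-\sum_j\epsilon_jb_ja'.
\]

\begin{theorem}[{\cite[Theorems~3.3 and~5.4]{Sch92}}]\label{thm:schofield}
Let $0\leq\alpha\leq\gamma$. Then $\alpha\into\gamma$ if and only if $\langle\alpha',\gamma-\alpha\rangle\geq0$ for all $\alpha'\into\alpha$. In particular, $\alpha\into\gamma$ implies $\langle\alpha,\gamma-\alpha\rangle\geq0$.
\end{theorem}

Our first lemma is a special case of a criterion of Reineke~\cite{Rei24}. We include its short proof.

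\begin{lemma}\label{lem:kronecker}
For the star with one leg and three arrows, let $\gamma=(n;2n)$ and $0\leq\alpha=(a;b)\leq\gamma$. Then $\alpha\into\gamma$ if and only if $n(a-b)\geq a^2-3ab+b^2$.
\end{lemma}

\begin{proof}
The inequality says that $\langle\alpha,\gamma-\alpha\rangle\geq0$, so it is necessary. Assume that it holds. It also holds for $(a;a)$, and decreasing $b$ preserves the relation $\into$, so we may assume $b\geq a$. Then $a^2-3ab+b^2\leq0$. Leaving aside $\alpha=0$, we have $a,b>0$.

Let $\alpha'=(\sigma a;\rho b)\into\alpha$, where $0\leq\sigma,\rho\leq1$. If $\rho>\sigma$, then
\[
\langle\alpha',\alpha-\alpha'\rangle=\sigma(1-\sigma)a^2+\rho(1-\rho)b^2-3\rho(1-\sigma)ab<\rho(1-\sigma)(a^2+b^2-3ab)\leq0,
\]
which contradicts Theorem~\ref{thm:schofield}. So $\rho\leq\sigma$. Therefore
\[
\langle\alpha',\gamma-\alpha\rangle=\rho\,\langle\alpha,\gamma-\alpha\rangle+(\sigma-\rho)\,a(n-a)\geq0,
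\]
and Theorem~\ref{thm:schofield} gives $\alpha\into\gamma$.
\end{proof}

The second lemma concerns sixteen general subspaces of dimension $4T$ in $\CC^{8T}$.

\begin{lemma}\label{lem:sixteen}
Consider the star with sixteen legs and one arrow on each. For integers $T\geq1$ and $x,y_1,\dots,y_{16}$, set
\[
\gamma=(8T;4T,\dots,4T),\qquad\alpha=(4T+2x;\ T+x+y_1,\dots,T+x+y_{16}),
\]
and
\[
\Delta=12x^2-\sum_jy_j^2-2T\sum_jy_j.
\]
\begin{enumerate}[label=(\roman*)]
\item If $\alpha\into\gamma$, then $\Delta\geq0$.
\item If $\Delta=0$, and $|x|$ and all $|y_j|$ are at most $T/20$, then $\alpha\into\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha=(a;(b_j))$, and set $a^*=4T-2x$ and $k_j=T-x+y_j$. For any $\alpha'=(w;(d_j))$, we have
\begin{equation}\label{eq:pairing}
\langle\alpha',\gamma-\alpha\rangle=wa^*-\sum_jk_jd_j.
\end{equation}
In particular, $\langle\alpha,\gamma-\alpha\rangle=aa^*-\sum_jk_jb_j=\Delta$. This proves (i).

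For (ii), put $\beta=1.1\,T$. Then $0<b_j,k_j\leq\beta$ and $a,a^*\geq3.9\,T$. As $(3.9-1.1)\cdot1.95>3.9\cdot1.1$, it follows that
\begin{equation}\label{eq:small}
\ell>\beta\quad\text{and}\quad\beta\ell\leq a^*(\ell-\beta)\qquad\text{for all }\ell\geq a/2.
\end{equation}
Let $\alpha'=(w;(d_j))\into\alpha$, and put $v=a-w$. We have to show that \eqref{eq:pairing} is nonnegative. The preimage of a subspace of codimension $v$ has codimension at most $v$. So we may replace $d_j$ by $\max(d_j,b_j-v)$, which does not increase \eqref{eq:pairing}. The inequality $\langle\alpha',\alpha-\alpha'\rangle\geq0$ reads $\sum_jd_j(v-b_j+d_j)\leq wv$, and every term of this sum is now nonnegative. Hence
\begin{equation}\label{eq:weighted}
\sum_jk_jd_j(v-b_j+d_j)\leq\beta wv.
\end{equation}

First, assume $v\geq a/2$. By \eqref{eq:weighted} and \eqref{eq:small},
\[
(v-\beta)\sum_jk_jd_j\leq\beta wv\leq wa^*(v-\beta),
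\]
as required.

Next, assume $w\geq a/2$, and put $g_j=b_j-d_j\geq0$. Then
\[
d_j(v-b_j+d_j)=(b_j-g_j)(v-g_j)\geq b_jv-g_j(v+\beta).
\]
Since $\sum_jk_jb_j=aa^*$, the inequalities \eqref{eq:weighted} and \eqref{eq:small} give
\[
vaa^*-(v+\beta)\sum_jk_jg_j\leq\beta wv\leq va^*(w-\beta).
\]
Thus $\sum_jk_jg_j\geq va^*$, and $\sum_jk_jd_j\leq aa^*-va^*=wa^*$.
\end{proof}

\subsection{Branching rule in type $A_1^{(1)}$}

In this subsection, we use the centre of Example~\ref{ex:centres}~(i). Let $G(\mu)$ denote the canonical basis element of the basic representation $L(\Lambda_0)$ labelled by a $2$-restricted partition $\mu$. By Ariki's theorem~\cite{Ari96}, conjectured by Lascoux, Leclerc and Thibon~\cite{LLT96}, the classes of the modules $D^\mu$ form the dual basis, and $e_i$ is the transpose of $F_i$. We also need a result of Kashiwara~\cite[Proposition~8.2.2]{Kas94}. If $G(\kappa)$ is an extremal vector, then each $G(\pi)\cdot G(\kappa)$ with $\pi\in\B(\infty)$ is zero or a canonical basis element, and the nonzero ones are distinct.

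\begin{proof}[Proof of Theorem~\ref{thm:level1}]
Let $\gamma=(n;2n)$. We claim that
\begin{equation}\label{eq:tight}
G(\pi_\gamma)=F^{(\bc(0,\gamma))}=F_0^{(2n)}F_1^{(2n)}F_0^{(n)}.
\end{equation}
A representation of this dimension is a linear map $\CC^{4n}\to\CC^{3n}$, and a filtration of type $\bc(0,\gamma)$ is a subspace of dimension $n$ which contains its image. Over the maps of rank $k<n$, the fibre of $p_{\bc(0,\gamma)}$ has dimension $2n(n-k)$. These maps have codimension $(n-k)(6n-k)>4n(n-k)$ among those of rank at most $n$. So $p_{\bc(0,\gamma)}$ is a small resolution, and the monomial is a single canonical basis element. It contains $G(\pi_\gamma)$ by Proposition~\ref{prop:euler}, which proves \eqref{eq:tight}.

By (C2), the reversed monomial $G'=F_0^{(n)}F_1^{(2n)}F_0^{(2n)}$ is a canonical basis element. By Proposition~\ref{prop:euler}~(ii), it occurs in
\[
F'=F_0^{(a)}F_1^{(2a)}F_0^{(n-a+b)}F_1^{(2n-2a)}F_0^{(2n-b)}
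\]
if and only if $(a;b)\into\gamma$.

Let $\kappa=(2n,2n-1,\dots,1)$. It is a $2$-core, so $G(\kappa)$ is extremal and spans its weight space. We compute $\widetilde f_0^{\,n}\widetilde f_1^{\,2n}\widetilde f_0^{\,2n}\kappa$ with the bracketing rule. Before each of the three powers is applied, all corners of the relevant residue are addable, and there is one at the bottom of each of the $2n$ columns. Cells are therefore added to the columns from left to right. The first $n$ columns gain three cells and the next $n$ gain two, so the result is $\lambda$. Each $F_iG(\mu)$ is a nonnegative combination of basis elements which includes $G(\widetilde f_i\mu)$. Hence $G(\lambda)$ occurs in $G'\cdot G(\kappa)$, and so $G(\lambda)=G'\cdot G(\kappa)$.

It follows that the coefficient of $G(\lambda)$ in $F'\cdot G(\kappa)$ is the coefficient of $G'$ in $F'$. Up to factorials, it is also the multiplicity of $D^\kappa$ in the module of the theorem, which has no other composition factors. Lemma~\ref{lem:kronecker} completes the proof.
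\end{proof}

\subsection{Diophantine equations in type $A_N$}

In this subsection, we construct sum problems which depend on a parameter $t\geq1$. By an \emph{affine function} we mean a function $ct+c'$ with $c,c'\in\ZZ$. It is \emph{linear} if $c'=0$.

\begin{definition}\label{def:system}
Put $\tau=1000\,t$. A \emph{system} has finitely many integer unknowns. Each is confined to an interval whose endpoints are affine functions, and which is nonempty and contained in $[-t,t]$ for every $t$. The unknowns are subject to finitely many equations of the following kinds:
\begin{enumerate}[leftmargin=3em]
\item[(L)] a linear combination of unknowns, with constant integer coefficients, equals an affine function;
\item[(D)] $zz'=\tau$, for two unknowns $z$ and $z'$;
\item[(H)] $(\tau+z)(\tau+z')=\tau^2$, for two unknowns $z$ and $z'$.
\end{enumerate}
A system is \emph{homogeneous} if it has no equation of kind (D) and all its affine functions are linear.
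\end{definition}

\begin{proposition}\label{prop:system}
From a system, one can compute progressions $\pi_1(t),\dots,\pi_s(t),\pi(t)$ of some type $A_N$ such that, for every $t\geq1$, the system has a solution if and only if
\[
C\bigl(\pi_1(t),\dots,\pi_s(t);\pi(t)\bigr)\neq0.
\]
The integers $N$ and $s$ do not depend on the right-hand sides in (L). If the system is homogeneous, then the progressions are dilations.
\end{proposition}

\begin{proof}
We construct a sum problem whose entries are affine functions of $t$, and which is solvable for the same values of $t$ as the system. In the homogeneous case, the entries will be linear. The proposition then follows from Theorem~\ref{thm:sum}, with $R$ a sufficiently large multiple of $t$.

\emph{The quadratic equations.} Consider the following four substitutions in Lemma~\ref{lem:sixteen}, where $[y]^k$ stands for $k$ entries equal to $y$.
\[
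\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
T&x&(y_1,\dots,y_{16})&\Delta\\\hline
\tau-12&z+z'&[z-z']^6,\ [z'-z]^6,\ 24,\ [0]^3&48(zz'-\tau)\\
\tau+12&z-z'&[z+z']^6,\ [-z-z']^6,\ -24,\ [0]^3&-48(zz'-\tau)\\\hline
\tau&3(z+z')&[-3z]^4,\ [-3z']^4,\ [-3z-3z']^8&72(zz'+\tau z+\tau z')\\
2\tau&z-z'&[z+z']^{12},\ [0]^4&-48(zz'+\tau z+\tau z')
\end{array}
\]
As $|z|,|z'|\leq t$, in each row $|x|$ and all $|y_j|$ are at most $\max(6t,24)\leq T/20$. By Lemma~\ref{lem:sixteen}, (D) holds if and only if the relation $\alpha\into\gamma$ holds in both of the first two rows. Likewise, (H) holds if and only if it holds in both of the last two rows.

For each of these relations, introduce seventeen new unknowns $a\in[0,8T]$ and $a^{(1)},\dots,a^{(16)}\in[0,4T]$, tied to $z,z'$ by equations of kind (L), so that the relation reads
\begin{equation}\label{eq:relation}
\bigl(a;\ 4T-a^{(1)},\dots,4T-a^{(16)}\bigr)\into(8T;4T,\dots,4T).
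\end{equation}

\emph{The linear equations.} After a translation, each unknown $a_\nu$ ranges over an interval $[0,n_\nu]$, with $n_\nu$ affine. A new unknown $a'\in[0,n_\nu]$ with $a_\nu+a'=n_\nu$ represents $n_\nu-a_\nu$. A further one with $a'+a''=n_\nu$ is a copy of $a_\nu$. Using enough of these, we bring all linear equations into the form
\begin{equation}\label{eq:subset}
\sum_{\nu\in J}a_\nu=B,
\end{equation}
where $J$ is a set of indices and $B$ is affine. Let $A$ be the sum of all the $n_\nu$. We add one last unknown $a_0$ with $n_0=A$, and the equation $\sum_{\nu\geq0}a_\nu=A$. This places no restriction on the other unknowns.

\emph{The sum problem.} We take one summand $\gamma_\nu$ for each unknown, with central entry $n_\nu$, and give the target the central entry $A$. The central entry of $\alpha_\nu$ plays the role of $a_\nu$. We say that $\gamma_\nu$ is \emph{full} on a leg if its entry there is $n_\nu$. The arrow on such a leg is bijective in a general representation. So the entry of $\alpha_\nu$ on it can be any integer in $[0,a_\nu]$, independently of the other legs. We now list the legs. All entries which are not mentioned are zero.
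\begin{itemize}
\item Each equation \eqref{eq:subset} has two legs. On the first, the summands indexed by $J$ are full and the target is $B$. On the second, all the other summands are full and the target is $A-B$. These targets can be met if and only if
\[
0\leq B\leq\sum_{\nu\in J}a_\nu\quad\text{and}\quad0\leq A-B\leq\sum_{\nu\notin J}a_\nu.
\]
As the $a_\nu$ sum to $A$, this is equivalent to \eqref{eq:subset}.
\item Each relation \eqref{eq:relation} has sixteen legs. On the $j$th, the summand of $a$ has entry $4T$, the summand of $a^{(j)}$ is full, and the target is $4T$. These targets can be met if and only if $(a;(b_j))\into(8T;4T,\dots,4T)$ for some $b_j\geq4T-a^{(j)}$. Since the $b_j$ may be decreased, this is equivalent to \eqref{eq:relation}.
\end{itemize}
Different relations \eqref{eq:relation} involve different unknowns. Once the $a_\nu$ are fixed, the choices on different groups of legs are therefore independent. Hence the sum problem is solvable if and only if the system has a solution. The numbers of legs and summands do not depend on the right-hand sides in (L).
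\end{proof}

\begin{example}\label{ex:primes}
Take unknowns $x,z,z'\in[1,t]$ with $z=1000(x+1)$ and $zz'=\tau$. There is a solution if and only if $t$ has a divisor between $2$ and $t/1000$. For $t\geq10^6$, the resulting structure constant thus vanishes if and only if $t$ is prime.
\end{example}

We can now prove the two main theorems.

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Put $g(x)=x(x+1)$, so that $g(x+y)=g(x)+g(y)+2xy$. By introducing new unknowns, we rewrite $f=0$ as a list of linear equations and equations $y=g(x)$, to be solved in positive integers. An equation $y=g(x)$ is equivalent to
\begin{equation}\label{eq:harmonic}
\frac1x=\frac1{x+1}+\frac1y.
\end{equation}
We replace it by the equations
\[
z_1=1000x,\quad z_2=1000(x+1),\quad z_3=1000y,\quad z_1z_1'=z_2z_2'=z_3z_3'=\tau,\quad z_1'=z_2'+z_3'
\]
in six new unknowns, and we confine all unknowns to $[1,t]$. This is a system in the sense of Definition~\ref{def:system}. In a solution, we have $(z_1',z_2',z_3')=(t/x,\,t/(x+1),\,t/y)$, so \eqref{eq:harmonic} holds and we obtain a zero of $f$. Conversely, a zero of $f$ extends to a solution whenever $t$ is large and divisible by all the numbers $x$, $x+1$ and $y$ involved. The first assertion now follows from Proposition~\ref{prop:system}.

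By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Mat93}, there is a polynomial $f(x_0,x_1,\dots,x_l)$ such that no algorithm decides, given $k\geq1$, whether $f$ has a zero in positive integers with $x_0=k$. Add the equation $x_0=k$ to the system of $f$. Then $k$ appears only as a right-hand side in (L), so $N$ and $s$ do not depend on $k$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
We first bound the unknowns, by a variant of an argument of R.~M.~Robinson (see~\cite{Smo91}). Let $\bar f(x_0,x_1,\dots,x_l)$ be the homogenisation of $f(x_1,\dots,x_l)$, and consider
\[
\bar f(x_0,\dots,x_l)=0,\qquad x_0^2+2y^2=1,
\]
with rational unknowns in $[-1,1]$. Every rational point of the ellipse has $x_0\neq0$. Such points are dense in the ellipse, so $|x_0|$ can be arbitrarily small. These equations are therefore solvable if and only if $f$ has a rational zero. Using $xy=\bigl(\frac{x+y}2\bigr)^2-\bigl(\frac{x-y}2\bigr)^2$, we rewrite them as a list of linear equations and equations $w=x^2$, still with rational unknowns in $[-1,1]$.

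Put $\iota(x)=\frac1{1+x}-1$ and $\delta=\frac1{2000}$. The map $\iota$ is injective, and $\iota(x)+\iota(-x)=2\,\iota(-x^2)$. Hence $w=x^2$ is equivalent to
\begin{equation}\label{eq:square}
\iota(\delta x)+\iota(-\delta x)=2\,\iota(-\delta^2w).
\end{equation}
The three arguments and the three values of $\iota$ in \eqref{eq:square} have absolute value at most $1/1000$.

We now take as integer unknowns, all in $[-t,t]$, the products of $t$ with the rational unknowns, and the products of $\tau$ with these arguments and values. The condition $z'/\tau=\iota(z/\tau)$ is exactly (H). After clearing denominators, all other conditions are of kind (L), with linear right-hand sides. So we have a homogeneous system. A solution for any $t$ gives a rational zero of $f$. Conversely, a rational zero gives a solution as soon as $t$ is a common denominator of the finitely many rational numbers involved. The theorem follows from Proposition~\ref{prop:system}.
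\end{proof}

\begin{remark}\label{rem:saturation}
A \emph{saturation factor} for given $N$ and $s$ would be an integer $t_0\geq1$ such that the dilation of a structure constant by $t_0$ is nonzero whenever some dilation is nonzero. For suitable $N$ and $s$, there is none. Take the homogeneous system of the single equation $w=x^2$, replace $t$ by $kt$ throughout, and require the unknown $ktx$ to equal $t$. Then $x=1/k$, and the unknown $ktw=t/k$ is an integer only if $k$ divides $t$. The proof of Proposition~\ref{prop:system} applies unchanged, with $N$ and $s$ independent of $k$. It gives a structure constant which has nonzero dilations, but only by multiples of $k$.
\end{remark}

\end{document}
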